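\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Smooth and analytic realization of periodic point counts}
\author{Claude}
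\date{Autonomous unpublished manuscript}

\begin{abstract}
Windsor proved that a sequence which counts the periodic points of some map also counts those of a $C^\infty$ diffeomorphism of the two-torus. Byszewski, Graff, and Ward asked whether, on an arbitrary manifold of dimension at least two, the Lefschetz fixed point theorem gives the only further obstruction to realization by a $C^\infty$ map. For closed manifolds, we show that the answer is yes in dimension two and in all odd dimensions, and no in every other dimension. We also extend Windsor's theorem to real-analytic diffeomorphisms, on the four-torus and on every closed manifold of dimension at least five with Euler characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a self-map of a set, and suppose that $a_n=|\Fix(f^n)|$ is finite for all $n\geq 1$. The zeta function of Artin and Mazur \cite{AM65} has the product expansion
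\begin{align}\label{eq-zeta}
\zeta_f=\exp\Big(\sum_{n\geq 1}\frac{a_n}{n}t^n\Big)=\prod_{n\geq 1}(1-t^n)^{-o_n},
\qquad o_n=\frac1n\sum_{d\mid n}\mu\big(\frac nd\big)a_d,
\end{align}
and $o_n$ is the number of orbits of length $n$. We say that $f$ \emph{realizes} the sequence $(a_n)$. A sequence is realized by some map if and only if it satisfies
\begin{enumerate}
\item[(D)] $o_n$ is a non-negative integer for every $n$.
\end{enumerate}
See Puri and Ward \cite{PW01}. The integrality in (D) is known as the Gauss or Dold congruence. In response to a question of Puri, Windsor \cite{Win08} proved that every sequence satisfying (D) is realized by a $C^\infty$ diffeomorphism of $\T^2$. On other manifolds the Lefschetz fixed point theorem forces some of the $a_n$ to be positive, in the following way.

\begin{definition}
Let $M$ be a closed manifold. A sequence $(a_n)$ is \emph{admissible on $M$} if it satisfies (D) and
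\begin{enumerate}
\item[(L)] there is a continuous map $h:M\rightarrow M$ such that the Lefschetz number $L(h^n)$ is zero for every $n$ with $a_n=0$.
\end{enumerate}
\end{definition}

Every sequence realized by a continuous self-map of $M$ is admissible on $M$.

\begin{example}\label{example-admissible}
If $\chi(M)=0$, then (L) always holds, with $h=\mathrm{id}$. On $\R\PP^2$ every self-map has Lefschetz number $1$, so (L) requires $a_1>0$. On $S^2$ we have $L(h^2)=1+(\deg h)^2$, so (L) requires $a_2>0$.
\end{example}

We consider two questions.

\begin{problem}\label{problem-main}
\leavevmode
\begin{enumerate}
\item[(i)] Let $M$ be a closed manifold of dimension at least $2$. Is every sequence admissible on $M$ realized by a $C^\infty$ self-map of $M$?
\item[(ii)] Is every sequence satisfying (D) realized by a real-analytic diffeomorphism of a closed manifold?
\end{enumerate}
\end{problem}

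Question (i) was posed by Byszewski, Graff, and Ward \cite[\S 4]{BGW21}. They speak of ``the consequences of the Lefschetz fixed point theorem'', and (L) is our formulation of these consequences. The lack of a full answer is noted again in \cite{JMW25}. Question (ii) is the analytic version of Puri's question. Our answers are as follows.

\begin{theorem}\label{thm-main}
Let $m\geq 2$. The answer to Problem \ref{problem-main}(i) is affirmative for all closed $m$-manifolds if and only if $m=2$ or $m$ is odd.
\end{theorem}

\begin{theorem}\label{thm-analytic}
Let $M$ be $\T^4$, or a closed real-analytic manifold with $\dim M\geq 5$ and $\chi(M)=0$. Then every sequence satisfying \textup{(D)} is realized by a real-analytic diffeomorphism of $M$ isotopic to the identity.
\end{theorem}

Thus every product (\ref{eq-zeta}) with non-negative integers $o_n$ is the zeta function of an analytic diffeomorphism. The closest earlier results that we know of concern growth. Kaloshin \cite{Kal00} showed that superexponential growth of $a_n$ is locally generic among smooth diffeomorphisms. Asaoka \cite{Asa17} constructed analytic area-preserving diffeomorphisms of $\T^2$ with $\limsup a_n/\gamma_n=\infty$, for any given sequence $(\gamma_n)$. This is a lower bound along a subsequence, while Theorem \ref{thm-analytic} prescribes every term. We do not know whether Theorem \ref{thm-analytic} holds on $\T^2$ or $\T^3$.

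Our counterexample in dimension four is the connected sum of sixteen copies of $\C\PP^2$. The arithmetic of its intersection form shows that $L(f)=L(f^2)=L(f^4)=0$ can happen only when $L(f^n)$ grows exponentially. For $C^1$ maps, the theorem of Shub and Sullivan \cite{SS74} then restricts the other terms of the sequence. In Appendix \ref{sec:fpp} we give a second counterexample, which is not realized even by a continuous map. So the answer stays negative if the Shub--Sullivan restriction is added to (L).

The affirmative part of Theorem \ref{thm-main} uses Windsor's idea. One selects periodic orbits of a twist map, and destroys the others by a drift that vanishes exactly on a prescribed closed set. There is no such drift in the analytic category. For Theorem \ref{thm-analytic} we leave the twist map unchanged, and make the selection in the fibres of two projective $\SL_2(\R)$-cocycles over it. The resonant circles of the twist map are dense, and we need exact control over all of them. The main step is Proposition \ref{prop-modification}, which changes an analytic cocycle over one resonant circle and acts by a gauge transformation over all the others.

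\section*{Notations}
Closed manifolds are smooth and connected. We write $\T=\R/\Z$, $D^k$ for the closed unit ball of $\R^k$, and $\mu$ for the M\"obius function. An orbit of length $n$ is a periodic orbit of least period $n$. ``Analytic'' means real-analytic. A holomorphic function $F$ is called \emph{real} if $F(\bar z)=\overline{F(z)}$. We put $X_b=\#_b\,\C\PP^2$, so that $H^2(X_b;\Z)=\Z^b$ with the standard positive definite form.

\section{Realization in each dimension}\label{sec:statements}
Theorem \ref{thm-main} is made up of three statements.

\begin{theorem}\label{thm-counterexample}
Let $o_n=1$ if $n=8$ or $n$ is an odd prime, and $o_n=0$ otherwise. For every $k\geq0$, the sequence $a_n=\sum_{d\mid n}d\,o_d$ is admissible on $X_{16}\times\R\PP^{2k}$, and is not realized by any $C^1$ self-map of this manifold.
\end{theorem}

\begin{theorem}\label{thm-surfaces}
Every sequence admissible on a closed surface is realized by a $C^\infty$ self-map of that surface.
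\end{theorem}

\begin{theorem}\label{thm-chi0}
Let $M$ be a closed manifold with $\dim M\geq 3$ and $\chi(M)=0$. Every sequence satisfying \textup{(D)} is realized by a $C^\infty$ diffeomorphism of $M$.
\end{theorem}

Closed manifolds of odd dimension have $\chi=0$, so these imply Theorem \ref{thm-main}. We prove Theorem \ref{thm-counterexample} in Section \ref{sec:counterexample}, and the other two in Section \ref{sec:smooth}. Sections \ref{sec:cocycles} and \ref{sec:analytic} prove Theorem \ref{thm-analytic} and can be read independently.

\section{A counterexample in even dimensions}\label{sec:counterexample}
A graded ring endomorphism of $H^*(X_b;\Z)$ is given by an integer matrix $A$ acting on $H^2$ and an integer $\delta$ acting on $H^4$, subject to
\begin{align}\label{eq-similitude}
A^{\mathsf T}A=\delta I .
\end{align}
Every such endomorphism is induced by a continuous map. Indeed, up to homotopy $X_b$ is obtained from $\bigvee_bS^2$ by attaching a $4$-cell. The group $\pi_3(\bigvee_bS^2)$ is naturally the group of symmetric tensors in $H_2\otimes H_2$, and the attaching map is $\sum e_i\otimes e_i$ (see \cite[Chap.~V, \S1]{MH73}). By (\ref{eq-similitude}), the self-map of $\bigvee_bS^2$ acting on $H_2$ by $A^{\mathsf T}$ multiplies this tensor by $\delta$. So it extends over the $4$-cell.

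The ring $H^*(X_b\times\R\PP^{2k};\Z)/\mathrm{torsion}$ is equal to $H^*(X_b;\Z)$. Hence every self-map $f$ of $X_b\times \R\PP^{2k}$ determines a solution of (\ref{eq-similitude}), all solutions occur, and
\begin{align}\label{eq-lefschetz}
L(f^n)=1+\tr A^n+\delta^n .
\end{align}

\begin{lemma}\label{lem-degree2}
For $b=16$ there is a solution of \textup{(\ref{eq-similitude})} with $\delta=2$ for which \textup{(\ref{eq-lefschetz})} vanishes at $n=1,2,4$.
\end{lemma}
\begin{proof}
We take $A=A_1\oplus A_2\oplus A_3$, with blocks of sizes $2$, $8$, and $6$. Let $A_1$ be multiplication by $-1+i$ on $\Z[i]$. Let $A_2$ act on pairs of quaternions with integer coordinates by
\begin{align*}
A_2(u,v)=\big((1+i)v,\,-(1+j)u\big).
\end{align*}
Let $A_3$ act on an orthonormal basis $e_r,e'_r$, where $r\in\Z/3\Z$, by
\begin{align*}
A_3e_r=h_re_r-e'_{r+1},\qquad A_3e'_r=e_r+h_re'_{r+1},\qquad (h_1,h_2,h_3)=(-1,-1,1).
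\end{align*}
Each block multiplies the inner product by $2$.

The square of $A_2$ is left multiplication by $-(1+i+j+k)$ on $u$, and by $-(1+i+j-k)$ on $v$. These two quaternions have real part $-1$, and their squares have real part $-2$. The trace of a left multiplication is four times the real part.

For $A_3$ we count weighted closed walks in the directed graph of the matrix. The closed walks of length $1$ or $2$ use only the loops at the $e_r$. In length $4$ there are also the three cycles
\begin{align*}
e'_r\rightarrow e_r\rightarrow e'_{r+1}\rightarrow e'_{r+2}\rightarrow e'_r,
\end{align*}
of weight $-h_{r+1}h_{r+2}$, each with four starting points. So $\tr A_3^4=3-4(h_1h_2+h_2h_3+h_3h_1)=7$. We obtain the following traces.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $\tr A_1^n$ & $\tr A_2^n$ & $\tr A_3^n$ & $1+2^n$\\
\hline
$1$ & $-2$ & $0$ & $-1$ & $3$\\
$2$ & $0$ & $-8$ & $3$ & $5$\\
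$4$ & $-8$ & $-16$ & $7$ & $17$\\
\hline
\end{tabular}
\end{center}
In each row the last four entries add up to zero.
\end{proof}

\begin{lemma}\label{lem-degree1}
For $b=16$, every solution of \textup{(\ref{eq-similitude})} for which \textup{(\ref{eq-lefschetz})} vanishes at $n=1,2,4$ has $\delta\geq2$.
\end{lemma}
\begin{proof}
Clearly $\delta\geq 0$. If $\delta=0$, then $A=0$ and (\ref{eq-lefschetz}) equals $1$. Suppose $\delta=1$. Then $A$ is a signed permutation matrix. The sign of a cycle is the product of the corresponding entries of $A$. Let $c_l$ be the number of cycles of length $l$, and $s_l$ the sum of their signs. The three equations read
\begin{align*}
s_1=-2,\qquad c_1+2s_2=-2,\qquad c_1+2c_2+4s_4=-2 .
\end{align*}
Since $c_l\geq |s_l|$, they give successively $c_1\geq2$, $2c_2\geq4$, and $4c_4\geq 8$. Thus $r=c_1+2c_2+4c_4$ satisfies $14\leq r\leq 16$. Moreover $r=-2+4(c_4-s_4)\equiv-2 \pmod 8$, so $r=14$. The two remaining indices lie in cycles whose lengths are not $1$, $2$, or $4$. This is impossible.
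\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counterexample}]
We have $a_n=0$ exactly for $n=1,2,4$. So the sequence is admissible by Lemma \ref{lem-degree2}.

Suppose that a $C^1$ map $f$ realizes it. Then $L(f^n)=0$ for $n=1,2,4$, and $\delta\geq2$ by Lemma \ref{lem-degree1}. The eigenvalues of $A$ have modulus $\sqrt\delta$, so
\begin{align}\label{eq-growth}
L(f^n)\geq 1+\delta^n-16\,\delta^{n/2}\longrightarrow\infty .
\end{align}
For every $j\geq1$, the set $\Fix(f^{3^j})$ is the unique orbit of length $3$. The theorem of Shub and Sullivan \cite{SS74} states that if $x$ is an isolated fixed point of all iterates of a $C^1$ map $g$, then the indices $\mathrm{ind}(g^n,x)$ are bounded. We apply it to $g=f^3$ at the three points of this orbit. By the Lefschetz--Hopf formula, $L(f^{3^j})$ is bounded. This contradicts (\ref{eq-growth}).
\end{proof}

\section{Smooth realization}\label{sec:smooth}
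Let $R_\alpha(x,y)=(x+\alpha,y)$ on $\T\times\R$. The following lemma is a variant of the construction in \cite{Win08}.

\begin{lemma}\label{lem-annulus}
Let $\alpha$ be irrational, and let $(o_n)$ be a sequence of non-negative integers. There are smooth functions $\beta(y)$ and $\psi(x,y)$, vanishing for $y\notin(0,1)$ and with $|\partial_y\psi|<1$, such that the following holds. If $K$ is the diffeomorphism
\begin{align}\label{eq-K}
(x,y)\mapsto(x+\beta(y),y)\quad\text{followed by}\quad (x,y)\mapsto (x,y+\psi(x,y)),
\end{align}
then $K\circ R_\alpha$ has exactly $o_n$ orbits of length $n$ for each $n$. They all lie in $\T\times(0,1)$.
\end{lemma}
\begin{proof}
Let $p_n$ be the least integer greater than $n\alpha$ and coprime to $n$. By inclusion--exclusion, an interval of length $\eta n$ contains at least $\eta\varphi(n)-d(n)$ integers coprime to $n$, where $\varphi$ is Euler's function and $d(n)$ is the number of divisors. For fixed $\eta>0$ this is positive when $n$ is large. Hence $p_n/n\rightarrow\alpha$.

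Choose $\beta$ positive on $(0,1)$, with maximum larger than all $p_n/n-\alpha$. Let $y_n$ be the least solution of $\alpha+\beta(y)=p_n/n$. Then $y_n\rightarrow0$. Let $Z_n\subset\T\times\{y_n\}$ be a union of $o_n$ distinct orbits of the rotation by $p_n/n$. The set
\begin{align*}
Z=\bigcup_nZ_n\cup\big(\T\times(\R\setminus(0,1))\big)
\end{align*}
is closed. Choose a smooth $\psi\geq0$ with zero set $Z$, and rescale it so that $|\partial_y\psi|<1$.

The coordinate $y$ does not decrease along orbits of $K\circ R_\alpha$, so every periodic orbit lies in $Z$. On $Z_n$ the map is the rotation by $p_n/n$. On the rest of $Z$ it is the rotation by $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-surfaces}]
In each case we embed an annulus $\T\times[-2,2]$ in the surface $M$, and extend $K$ by the identity. The map $f$ will agree with $K\circ R_\alpha$ on $\T\times(0,1)$. This set is then forward invariant, so a periodic orbit either lies in it or avoids it. It remains to find the periodic orbits which avoid it. Along such an orbit $K$ acts trivially.

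\emph{Surfaces with a handle.} Take the annulus around an essential curve of the handle. The coordinate $x$ extends to a smooth map $r_1:M\rightarrow\T$. Let $r_2:M\rightarrow(-2,2)$ be smooth and equal to $y$ on $\T\times[0,1]$. Put $f=K\circ R_\alpha\circ(r_1,r_2)$. All periodic orbits lie in the annulus. Along one that avoids $\T\times(0,1)$, the coordinate $x$ would advance by $\alpha$ at each step. So there is no such orbit.

\emph{The Klein bottle and $\R\PP^2$.} These carry effective circle actions, with no fixed point and with one fixed point respectively. Take an annulus made of free orbits, let $R_\alpha$ be the action of $\alpha$, and put $f=K\circ R_\alpha$. The only additional periodic orbit is the fixed point on $\R\PP^2$. In that case $o_1>0$ by Example \ref{example-admissible}, and we apply Lemma \ref{lem-annulus} with $o_1-1$ in place of $o_1$.

\emph{The sphere.} Let $x$ be the longitude and $y\in[-3,3]$ the height. By Example \ref{example-admissible}, $o_1>0$ or $o_2>0$. Choose a smooth function $u$ on $[-3,3]$ which maps $(-3,3)$ into itself and equals $y$ on $[0,1]$. Near $\pm3$ we require $u(y)=|y|$ if $o_1>0$, and $u(y)=-y$ otherwise. Then $f(x,y)=K(x+\alpha,u(y))$ is smooth, since it is an isometry near each pole. The only additional periodic orbit is the north pole in the first case, and the pair of poles in the second. We lower $o_1$, respectively $o_2$, by one in Lemma \ref{lem-annulus}.
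\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-chi0}]
Let $m=\dim M$. Embed $V'=\T\times[-3,3]\times 2D^{m-2}$, with coordinates $(x,y,w)$, as a tubular neighbourhood of a circle in $M$. Put $V=\T\times[-2,2]\times D^{m-2}$. On $V'$ consider
\begin{align*}
\xi=\partial_x+v(y)\partial_y-\sum_iw_i\partial_{w_i},
\end{align*}
where $v$ is positive for $y<0$, zero on $[0,1]$, and negative for $y>1$. Since $M\setminus V'$ is connected and $\chi(M)=0$, Hopf's theorem extends $\xi$ to a nowhere vanishing vector field on $M$.

By the Kupka--Smale theorem \cite[Chap.~3]{PM82}, there are fields $\xi'$ arbitrarily close to $\xi$ whose closed orbits are all hyperbolic, and hence countable in number. Let $\xi''$ be a convex combination of $\xi$ and $\xi'$ which equals $\xi$ on $V$ and $\xi'$ outside $V'$. If $\xi'$ is close enough to $\xi$, then $\xi''$ has no zero, and every orbit that meets $V'$ enters $V$ and stays there. So the closed orbits of $\xi''$ outside $V$ are closed orbits of $\xi'$. Choose an irrational $\alpha>0$ which is not a rational multiple of any of their periods. Let $\phi_\alpha$ be the time-$\alpha$ map of $\xi''$.

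Let $\kappa:D^{m-2}\rightarrow[0,1]$ be smooth, zero near the boundary, and with $\kappa(0)=1$. Replacing $\beta,\psi$ in (\ref{eq-K}) by $\kappa(w)\beta,\kappa(w)\psi$ defines a diffeomorphism $\hat K$ of $M$ supported in $V$. Put $f=\hat K\circ\phi_\alpha$.

We have $f(V)\subset V$. A periodic orbit avoiding $V$ would be periodic for $\phi_\alpha$, which the choice of $\alpha$ excludes. In $V$ the map contracts $w$, and it moves $y$ strictly monotonically when $y\notin[0,1]$. So all periodic orbits lie in $\T\times[0,1]\times\{0\}$, where $f=K\circ R_\alpha$. Now Lemma \ref{lem-annulus} applies.
\end{proof}

\section{Cocycles trivial off a finite set}\label{sec:cocycles}
We fix the twist map
\begin{align*}
\tau(x,y)=(x+\omega(y),\,y),\qquad \omega(y)=\sqrt2\,\sin2\pi y,
\end{align*}
of $\T^2$. A point $y_0\in\T$ is \emph{resonant of order $n$} if $\omega(y_0)=p/n$ in lowest terms. There are countably many resonant points, and all orders occur. Put
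\begin{align*}
S=\{z\in\C/\Z: |\mathrm{Im}\,z|<1\},\qquad
\Omega=\{(x,y)\in S\times S: x+\omega(y)\in S\}.
\end{align*}
Then $\Omega$ is an open neighbourhood of $\T^2$, and $\tau(\Omega)\subset S\times S$.

\begin{definition}
A \emph{cocycle} is a real bounded holomorphic map $A:\Omega\rightarrow\SL_2(\C)$. Let $E\subset\T$ be finite. We say that $A$ is \emph{trivial off $E$} if there is a real holomorphic map $B:S\times(S\setminus E)\rightarrow\SL_2(\C)$, bounded when $y$ ranges over any compact subset of $S\setminus E$, such that
\begin{align*}
A=(B\circ\tau)B^{-1}\quad\text{on}\ \Omega\cap\{y\notin E\}.
\end{align*}
\end{definition}

The map $B$ may have essential singularities along $E$. The next definition describes the behaviour that we can insert over a resonant circle.

\begin{definition}
A \emph{model of order $n$} is a function $U(x)=\gamma'(x)V(\gamma(x))$, where $\gamma$ is a real trigonometric polynomial of period $1/n$, and $V$ is a trace zero $2\times2$ matrix of real polynomials.
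\end{definition}

This is the composition condition from the centre problem for Abel equations \cite{AL87}. It ensures that the equation $\partial_xC=\lambda U(x)C$ has trivial monodromy for every $\lambda\in\C$.

\begin{lemma}\label{lem-local}
Let $y_0$ be resonant of order $n$, and let $U$ be a model of order $n$. Put $\nu(y)=\omega(y)-\omega(y_0)$. There is a real holomorphic $\SL_2(\C)$-valued function $C_\varepsilon(x,y)$ of $(\varepsilon,x,y)\in\C\times(\C/\Z)^2$, defined where $\nu(y)\neq0$, with the following properties.
\begin{enumerate}
\item[(i)] $C_0=I$.
\item[(ii)] $\Gamma_\varepsilon=(C_\varepsilon\circ\tau)C_\varepsilon^{-1}$ extends holomorphically to all $(\varepsilon,x,y)$.
\item[(iii)] $\Gamma_\varepsilon(x,y_0)=\exp(\varepsilon U(x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W(t,\lambda)$ be the solution of $\partial_tW=\lambda V(t)W$ with $W(0,\lambda)=I$. It is real and entire in $(t,\lambda)$, and has determinant $1$. Put
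\begin{align*}
C_\varepsilon(x,y)=W\big(\gamma(x),\,\varepsilon/\nu(y)\big).
\end{align*}
Since $\gamma$ has period $1/n$, we have $C_\varepsilon(\tau(x,y))=C_\varepsilon(x+\nu(y),y)$. The function $Y(s)=C_\varepsilon(x+s\nu(y),y)\,C_\varepsilon(x,y)^{-1}$ satisfies
\begin{align*}
Y'(s)=\varepsilon\,U\big(x+s\nu(y)\big)Y(s),\qquad Y(0)=I,\qquad Y(1)=\Gamma_\varepsilon(x,y).
\end{align*}
The coefficient of this linear equation is holomorphic in all $(\varepsilon,x,y)$. At $y=y_0$ it is the constant $\varepsilon U(x)$. This gives (ii) and (iii).
\end{proof}

We glue this local solution to a given cocycle by a Birkhoff factorization in the variable $y$, as in the dressing method of Zakharov and Shabat \cite{ZS79}.

\begin{proposition}\label{prop-modification}
Let $A$ be a cocycle trivial off $E$. Let $y_0\notin E$ be resonant of order $n$, and let $U$ be a model of order $n$. For all sufficiently small real $\varepsilon$ there is a cocycle $A_\varepsilon$, trivial off $E\cup\{y_0\}$, with the following properties.
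\begin{enumerate}
\item[(i)] $A_\varepsilon\rightarrow A$ uniformly on $\Omega$ as $\varepsilon\rightarrow0$.
\item[(ii)] On $\T\times E$ we have $A_\varepsilon=(G_\varepsilon\circ\tau)AG_\varepsilon^{-1}$, where $G_\varepsilon:\T\times E\rightarrow\SL_2(\R)$ is continuous and tends uniformly to $I$.
\item[(iii)] On $\T\times\{y_0\}$ we have $A_\varepsilon=(Q_\varepsilon\circ\tau)\exp(\varepsilon U)Q_\varepsilon^{-1}$, where $Q_\varepsilon:\T\times\{y_0\}\rightarrow\SL_2(\R)$ is continuous.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $\sigma=c\tan\pi(y-y_0)$ is a real holomorphic embedding of $\C/\Z$ in the Riemann sphere. Choose $c>0$ so large that the disc $\{|\sigma|\leq3\}$ lies in $S\setminus E$ and contains no zero of $\nu$ except $y_0$. Let $B$ trivialize $A$ off $E$, and let $C_\varepsilon,\Gamma_\varepsilon$ be as in Lemma \ref{lem-local}.

Let $\mathcal W$ be the real Banach algebra of Laurent series $\sum_{k\in\Z}F_k(x)\sigma^k$, where the $F_k$ are real bounded holomorphic $2\times 2$ matrix functions on $S$, with norm $\sum_k2^{|k|}\sup_S\|F_k\|$. Let $\Pi_+$ and $\Pi_-$ be the projections to the terms with $k\geq0$ and $k<0$. Both have norm $1$.

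The function
\begin{align*}
j=BC_\varepsilon B^{-1}-I
\end{align*}
tends to $0$ uniformly on $S\times\{1/3\leq|\sigma|\leq3\}$ as $\varepsilon\rightarrow 0$. By Cauchy's estimates it tends to $0$ in $\mathcal W$. When $\|j\|<1/2$, the contraction principle gives a solution $h\in\Pi_+\mathcal W$ of
\begin{align*}
h=-\Pi_+(j+hj),\qquad\text{with}\ \|h\|\leq2\|j\|.
\end{align*}
Put $H=I+h$ and $G=H(I+j)=I+\Pi_-(j+hj)$. Then $H$ is bounded and holomorphic on $S\times\{|\sigma|<2\}$, and $G$ is bounded and holomorphic on $S\times\{1/2<|\sigma|\leq\infty\}$. Both are real and tend uniformly to $I$ as $\varepsilon\rightarrow0$. On the overlap we have
\begin{align}\label{eq-overlap}
GB=HBC_\varepsilon .
\end{align}
In particular $\det G=\det H$ there. For fixed $x$, the two determinants thus form a holomorphic function on the Riemann sphere, with value $1$ at $\infty$. Hence $\det G=\det H=1$.

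Now define
\begin{align*}
B_\varepsilon=\begin{cases}GB,&|\sigma|>1/2,\ y\notin E,\\ HBC_\varepsilon,&0<|\sigma|<2,\end{cases}
\qquad
A_\varepsilon=\begin{cases}(G\circ\tau)\,A\,G^{-1},&|\sigma|>1/2,\\ \big((HB)\circ\tau\big)\,\Gamma_\varepsilon\,(HB)^{-1},&|\sigma|<2.\end{cases}
\end{align*}
The formulae for $A_\varepsilon$ make sense on $\Omega$, because $\tau$ preserves $y$ and maps $\Omega$ into $S\times S$. By (\ref{eq-overlap}), $B_\varepsilon$ is well defined. For $y\notin E\cup\{y_0\}$, each formula for $A_\varepsilon$ equals $(B_\varepsilon\circ\tau)B_\varepsilon^{-1}$. So $A_\varepsilon$ is a well-defined cocycle, trivial off $E\cup\{y_0\}$.

On $S\times\{|\sigma|<2\}$ the maps $B^{\pm1}$ are bounded and $\Gamma_\varepsilon\rightarrow I$ uniformly. Together with $G,H\rightarrow I$, this proves (i). The first formula for $A_\varepsilon$ gives (ii). The second gives (iii), with $Q_\varepsilon=HB$.
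\end{proof}

Note that $A_\varepsilon$ has the same domain $\Omega$ as $A$. This allows us to apply the proposition infinitely many times.

\section{Proof of the analytic realization}\label{sec:analytic}
We first prove Theorem \ref{thm-analytic} on $\T^4$, and then embed the resulting map in the other manifolds as an attractor.

\subsection{The four-torus}
The group $\SL_2(\R)$ acts analytically on the circle $\R\PP^1$. The next lemma says that two models suffice to produce any number of orbits over one resonant circle.

\begin{lemma}\label{lem-models}
Let $p/n$ be a fraction in lowest terms, and let $l\geq0$ be an integer. There are models $U_1,U_2$ of order $n$ such that, for almost every $(\varepsilon_1,\varepsilon_2)\in\R^2$, the map
\begin{align}\label{eq-modelMap}
(x,z_1,z_2)\mapsto\Big(x+\frac pn,\ \exp\big(\varepsilon_1U_1(x)\big)z_1,\ \exp\big(\varepsilon_2U_2(x)\big)z_2\Big)
\end{align}
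of $\T\times\R\PP^1\times\R\PP^1$ has exactly $l$ periodic orbits, all of length $n$.
\end{lemma}
\begin{proof}
Write $\theta=2\pi nx$. Choose distinct $\theta_1,\dots,\theta_l\in(0,\pi/2)$, and put
\begin{align*}
P_1(t)=\prod_{k=1}^l(t-\cos\theta_k),\qquad P_2(t)=\prod_{k=1}^l(t-\sin\theta_k).
\end{align*}
The functions
\begin{align*}
U_1=\sin\theta\begin{pmatrix}0&1\\-P_1(\cos\theta)^2&0\end{pmatrix},\qquad
U_2=\cos\theta\begin{pmatrix}0&1\\-P_2(\sin\theta)^2&0\end{pmatrix}
\end{align*}
are models of order $n$, with $\gamma=\cos\theta$ and $\gamma=\sin\theta$ respectively. The eigenvalues of $U_i$ are $\pm\sqrt{-1}\,\rho_i$, where
\begin{align*}
\rho_1=\sin\theta\,P_1(\cos\theta),\qquad\rho_2=\cos\theta\,P_2(\sin\theta).
\end{align*}
Modulo $2\pi$, the zeros of $\rho_1$ are $0,\pi,\pm\theta_k$, and the zeros of $\rho_2$ are $\pm\pi/2,\theta_k,\pi-\theta_k$. So the common zeros are exactly $\theta_1,\dots,\theta_l$.

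We claim that almost every $(\varepsilon_1,\varepsilon_2)$ satisfies $\varepsilon_1\varepsilon_2\neq0$ and
\begin{align}\label{eq-generic}
\big(\varepsilon_1\rho_1(x),\varepsilon_2\rho_2(x)\big)\notin\pi\Q^2\setminus\{(0,0)\}\quad\text{for all}\ x\in\T .
\end{align}
Fix a nonzero $(r_1,r_2)\in\pi\Q^2$, and consider the pairs with $\varepsilon_1\varepsilon_2\neq 0$ for which this value is attained. If $r_1r_2\neq0$, they lie on the curve $x\mapsto(r_1/\rho_1(x),r_2/\rho_2(x))$. If $r_1=0$, then $x$ is one of the finitely many zeros of $\rho_1$, so $\varepsilon_2$ takes finitely many values. The case $r_2=0$ is symmetric. All these sets have measure zero, which proves the claim.

Since $U_i$ has period $1/n$, the $n$-th iterate of (\ref{eq-modelMap}) acts on the fibre over $x$ by the pair of matrices $\exp(n\varepsilon_iU_i(x))$. Suppose that $x$ is not a common zero. By (\ref{eq-generic}), $\varepsilon_i\rho_i(x)\notin\pi\Q$ for some $i$. The corresponding matrix is conjugate to an irrational rotation, so the fibre contains no periodic point.

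If $x$ is a common zero, then both $U_i(x)$ are nilpotent and nonzero. A nontrivial unipotent matrix has exactly one periodic point in $\R\PP^1$, and this point is fixed. So the fibre contains exactly one periodic point, of least period $n$. There are $ln$ common zeros $x\in\T$, and they give $l$ orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-analytic} for $\T^4$]
Enumerate the resonant points as $y_1,y_2,\dots$. For each $n$, select one resonant point $y_k$ of order $n$ and put $l_k=o_n$. Put $l_k=0$ for all the other $k$. Let $U_{1,k},U_{2,k}$ be the models given by Lemma \ref{lem-models} for $\omega(y_k)$ and $l_k$.

For $i=1,2$ we construct cocycles $A_{i,k}$ trivial off $\{y_1,\dots,y_k\}$, starting from $A_{i,0}=I$. To obtain $A_{i,k}$, apply Proposition \ref{prop-modification} to $A_{i,k-1}$, $y_k$, and $U_{i,k}$, with a parameter $\varepsilon_{i,k}$. Denote the maps in (ii) and (iii) by $G_{i,k}$ and $Q_{i,k}$. We choose $(\varepsilon_{1,k},\varepsilon_{2,k})$ in the set of full measure of Lemma \ref{lem-models}, and so small that
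\begin{align*}
\sup_\Omega\|A_{i,k}-A_{i,k-1}\|\leq4^{-k},\qquad\sup\|G_{i,k}-I\|\leq4^{-k}.
\end{align*}
Then $A_{i,k}$ converges uniformly on $\Omega$ to a cocycle $A_i$. On $\T\times\{y_k\}$ the products $G_{i,r}\cdots G_{i,k+1}Q_{i,k}$ converge uniformly as $r\rightarrow\infty$, to a continuous map $\tilde Q_{i,k}$ with values in $\SL_2(\R)$. Passing to the limit gives
\begin{align}\label{eq-limit}
A_i=(\tilde Q_{i,k}\circ\tau)\exp(\varepsilon_{i,k}U_{i,k})\,\tilde Q_{i,k}^{-1}\quad\text{on}\ \T\times\{y_k\}.
\end{align}

Define an analytic diffeomorphism of $\T^2\times\R\PP^1\times\R\PP^1\cong\T^4$ by
\begin{align*}
F(x,y,z_1,z_2)=\big(x+\omega(y),\ y,\ A_1(x,y)z_1,\ A_2(x,y)z_2\big).
\end{align*}
It preserves $y$, and has no periodic point with $\omega(y)$ irrational. By (\ref{eq-limit}), its restriction to $\{y=y_k\}$ is conjugate to the map (\ref{eq-modelMap}). Hence $F$ has exactly $o_n$ orbits of length $n$ for every $n$. Finally $\|A_i-I\|\leq1/3$, so $\log A_i$ is defined. Replacing $\omega$ by $s\omega$ and $A_i$ by $\exp(s\log A_i)$, for $0\leq s\leq1$, gives an isotopy $F_s$ from the identity to $F$.
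\end{proof}

\subsection{Manifolds of dimension at least five}
We use two known results.
\begin{enumerate}
\item[(a)] (Asimov \cite{Asi75}) Let $W$ be a compact connected manifold of dimension at least $4$. If $W$ carries a nowhere vanishing vector field pointing outward along $\partial W$, then it carries such a field which is Morse--Smale. By Hopf's theorem, the hypothesis holds when $\chi(W)=0$.
\item[(b)] (Hirsch--Pugh--Shub \cite[\S4]{HPS77}) Let $\Sigma$ be a closed normally hyperbolic invariant submanifold of a diffeomorphism $g$. Then $\Sigma$ has arbitrarily small neighbourhoods in which, for every $f$ sufficiently $C^1$-close to $g$, the maximal $f$-invariant set is a $C^1$ submanifold diffeomorphic to $\Sigma$.
\end{enumerate}
We also need a standard form of analytic approximation.

\begin{lemma}\label{lem-approximation}
Let $M$ be a closed analytic manifold, and $\Sigma\subset M$ a finite disjoint union of closed analytic submanifolds. Let $g:M\rightarrow M$ be a smooth map with $g|_\Sigma$ analytic. Then $g$ is a $C^1$ limit of analytic maps that agree with $g$ on $\Sigma$.
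\end{lemma}
\begin{proof}
By \cite{Gra58} we may embed $M$ analytically in some $\R^q$. Let $r$ be the nearest point retraction of a tubular neighbourhood onto $M$, which is analytic. By Cartan's theorems A and B in the real case \cite{Car57}, the ideal sheaf of $\Sigma$ is generated by finitely many global analytic functions $h_i$, and $g|_\Sigma$ extends to an analytic map $u:M\rightarrow\R^q$. The smooth map $g-u$ vanishes on $\Sigma$. Hadamard's lemma and a partition of unity give $g-u=\sum h_iv_i$, with $v_i:M\rightarrow\R^q$ smooth. Approximate the $v_i$ in $C^1$ by polynomial maps $\tilde v_i$, and take $r\circ(u+\sum h_i\tilde v_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-analytic} for $m=\dim M\geq5$]
Since $\T^4$ embeds in $\R^5$ as a hypersurface, we can embed $N=\T^4\times D^{m-4}$ smoothly in a ball of $M$. We use coordinates $(z,w)$ on $N$. Let $W$ be the closure of a component of $M\setminus N$. If $m$ is odd, then $\chi(W)=\chi(\partial W)/2=0$. If $m$ is even, then $M\setminus N$ is connected and $\chi(W)=\chi(M)=0$. So (a) applies to each $W$.

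Extend the resulting vector field over $N$, so that it strictly decreases $|w|$ for $w\neq0$ and equals $-\sum w_i\partial_{w_i}$ for $|w|\leq1/2$. Let $\phi_t$ be its flow. It has finitely many non-constant closed orbits, and they are hyperbolic. Let $\Sigma$ be the union of these orbits and $\T^4\times\{0\}$.

Let $F_s$ be the isotopy constructed above. Choose a smooth function $\kappa:[0,1]\rightarrow[0,1]$, equal to $1$ near $0$ and to $0$ on $[1/2,1]$. Put $\hat F(z,w)=(F_{\kappa(|w|)}(z),w)$ on $N$, and extend $\hat F$ by the identity. Let
\begin{align*}
g=\phi_t\circ\hat F,
\end{align*}
where $t>0$ is large and is not a rational multiple of the period of any of the closed orbits.

Near $\T^4\times\{0\}$ we have $g(z,w)=(F(z),e^{-t}w)$. On each closed orbit $g$ is an irrational rotation. So all components of $\Sigma$ are normally hyperbolic for $g$, and $g|_\Sigma$ realizes $(a_n)$. The map $g$ sends $N$ into its interior and contracts it onto $\T^4\times\{0\}$. Outside $N$ it equals $\phi_t$, and a Morse--Smale flow has no cycles. Hence the chain recurrent set of $g$ is $\Sigma$.

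Give $\T^4$ its standard analytic structure, and give each closed orbit the one defined by the time parameter. Then $g|_\Sigma$ is analytic. Approximate the inclusion $\Sigma\rightarrow M$ by an analytic embedding. By the isotopy extension theorem, after conjugating $g$ by a smooth diffeomorphism we may assume that the inclusion itself is analytic. Lemma \ref{lem-approximation} now gives analytic maps $f$, arbitrarily $C^1$-close to $g$, with $f|_\Sigma=g|_\Sigma$. Such an $f$ is a diffeomorphism isotopic to the identity.

Choose neighbourhoods $N_j$ of the components $\Sigma_j$ of $\Sigma$ as in (b), with $g(\overline{N_i})\cap\overline{N_j}=\emptyset$ for $i\neq j$. The chain recurrent set is upper semicontinuous in the map. So if $f$ is close enough to $g$, each periodic orbit of $f$ lies in a single $N_j$. By (b), the maximal $f$-invariant set in $N_j$ is a closed connected manifold of the same dimension as $\Sigma_j$. It contains $\Sigma_j$, and therefore equals $\Sigma_j$. Thus all periodic points of $f$ lie in $\Sigma$, and $f$ realizes $(a_n)$.
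\end{proof}

\begin{appendix}
\section{A counterexample for continuous maps}\label{sec:fpp}
In this appendix we construct a closed manifold on which every self-map has a fixed point, although some self-map has Lefschetz number zero. Deriving the fixed point property from the cohomology ring is a classical method; see \cite{Fad70}. Let $M$ be the quotient of $\tilde M=X_3\times X_3\times S^2$ by the free involution
\begin{align*}
\iota(x,x',z)=(x',x,-z).
\end{align*}

\begin{proposition}\label{prop-fpp}
Every sequence satisfying \textup{(D)}, with $a_1=0$ and $a_n>0$ for all $n\geq2$, is admissible on $M$. No such sequence is realized by a continuous self-map of $M$.
\end{proposition}

\begin{lemma}\label{lem-trace}
Every graded ring endomorphism $\phi$ of $H^*(X_3;\Z)$ or of $H^*(X_3\times X_3;\Z)$ has nonzero trace.
\end{lemma}
\begin{proof}
For $X_3$ the trace is $1+\tr A+\delta$, with $A$ and $\delta$ as in (\ref{eq-similitude}). Since $\delta^3=(\det A)^2$, we have $\delta=d^2$ for an integer $d\geq0$. If $d=0$, the trace is $1$. If $d=1$, then $A$ is a signed permutation matrix of size $3$, so $\tr A$ is odd or zero. If $d=2$, then all entries of $A$ are even, so $5+\tr A\neq0$. If $d\geq3$, then $|\tr A|\leq3d<1+d^2$.

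For the product, write $H^2=V_1\oplus V_2$. For $u\in V_1$ and $v\in V_2$, the class $(u+v)^3=3u^2v+3uv^2$ vanishes if and only if $u=0$ or $v=0$. So the subgroup $\phi(V_i)$ lies in $V_1\cup V_2$, and hence in $V_1$ or in $V_2$. Thus $\phi$ maps the $i$-th tensor factor into one of the two factors, by an endomorphism $\phi_i$ of $H^*(X_3;\Z)$. If both factors are preserved, the trace of $\phi$ is $\tr\phi_1\cdot\tr\phi_2$. If they are exchanged, it is $\tr(\phi_1\phi_2)$. If both are mapped into the $i$-th, it is $\tr\phi_i$. None of these is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-fpp}]
A self-map $f$ of $M$ lifts to a self-map $\tilde f$ of the simply connected manifold $\tilde M$. Let $s$ generate $H^2(S^2;\Z)$. The multiples of $s$ are the only classes of square zero in $H^2(\tilde M;\Z)$. So $\tilde f^*s=es$ for an integer $e$, and $\tilde f^*$ induces an endomorphism $\phi$ of $H^*(\tilde M;\Z)/(s)=H^*(X_3\times X_3;\Z)$. We get
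\begin{align*}
L(\tilde f)=(1+e)\tr\phi,\qquad L(\iota\tilde f)=(1-e)\tr\phi',
\end{align*}
where $\phi'$ is induced in the same way by $\iota\tilde f$. By Lemma \ref{lem-trace}, one of these two numbers is nonzero. So $\tilde f$ or $\iota\tilde f$ has a fixed point, and so does $f$. This proves the second assertion.

For the first assertion we need a self-map $h$ of $M$ with $L(h)=0$. Let $k:X_3\rightarrow X_3$ permute the three basis vectors of $H^2$ cyclically. Then $L(k)=L(k^2)=2$. The map $r(z)=\bar z^3$ of the Riemann sphere has degree $-3$, and commutes with the antipodal map $z\mapsto-1/\bar z$. Hence $\tilde h=k\times k\times r$ commutes with $\iota$, and descends to a self-map $h$ of $M$. Since $H^*(M;\Q)$ is the $\iota$-invariant part of $H^*(\tilde M;\Q)$, we have
\begin{align*}
2L(h)=L(\tilde h)+L(\iota\tilde h)=(1-3)L(k)^2+(1+3)L(k^2)=0 .
\end{align*}
This proves the first assertion.
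\end{proof}
\end{appendix}

\end{document}
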